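\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Ho}{H}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\reg}{\mathcal O}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of Krug's theorem on varieties with $\IP$-units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth projective variety has a $\IP^n[k]$-unit if its canonical bundle is
trivial and the cohomology algebra of its structure sheaf is $\IC[x]/x^{n+1}$
with $\deg x=k$. Krug showed that, for $n+1$ a prime power, the existence of
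such a variety for $k=4$ is equivalent to the existence for all even $k$, and
also to the existence of a strict Enriques variety of index $n+1$. We give a
short proof. The main step shows that, for $k=4$ and $n\ge 3$, the generator
$x$ becomes a single monomial on the universal cover.
\end{abstract}

\maketitle

\section{Introduction}

This note is about smooth projective varieties $X$ with trivial canonical
bundle for which the graded algebra $\Ho^*(\reg_X)$ has one generator. Both
kinds of simply connected factors in the Beauville--Bogomolov decomposition
have this property. The generator has top degree on a Calabi--Yau variety, and
degree two on a hyperk\"ahler variety. As a common generalisation, Krug
\cite{Kru} says that $X$ has a \textit{$\IP^n[k]$-unit} if
\begin{enumerate}[label=(C\arabic*)]
\item $\omega_X\cong\reg_X$,
\item $\Ho^*(\reg_X)\cong\IC[x]/x^{n+1}$ as graded algebras, where $\deg x=k$.
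\end{enumerate}
He relates these varieties to \textit{strict Enriques varieties} of index
$n+1$, which are the quotients of $2n$-dimensional hyperk\"ahler varieties by
free actions of groups of order $n+1$. His main result is the following.

\begin{theorem}[{\cite[Thm.\ 1.3]{Kru}}]\label{main}
For $n\ge 1$, consider the following statements.
\begin{enumerate}
\item Some variety has a $\IP^n[4]$-unit.
\item For each even $k\ge 2$, some variety has a $\IP^n[k]$-unit.
\item There is a strict Enriques variety of index $n+1$.
\end{enumerate}
Then \textup{(iii)$\Rightarrow$(ii)$\Rightarrow$(i)}. If $n+1$ is a prime
power, all three are equivalent.
\end{theorem}

Statement (iii) holds for $n+1=2,3,4$ by work of Boissi\`ere,
Nieper-Wi\ss kirchen and Sarti \cite{BNWS} and of Oguiso and Schr\"oer
\cite{OS}.

The difficult implication is (i)$\Rightarrow$(iii), and our purpose is to
simplify its proof. It rests on a structure theorem: for $n\ge3$, a variety
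with $\IP^n[4]$-unit is a cyclic quotient of a product of two hyperk\"ahler
varieties of dimension $2n$. The only earlier proof known to us is the one in
\cite[Sect.\ 5.2]{Kru}. It excludes the other possible universal covers one at
a time, compares coefficients in $x^2$ and $x^3$ in the hardest case, and then
uses the holomorphic Lefschetz formula to study the deck transformations.

We regard $x$ as a polynomial in the generators coming from the factors of the
universal cover, and ask whether its monomials have square zero. If they do
not, the parallelogram law, applied to their exponents, shows that there is
only one monomial. This works for every even $k$; see Lemma \ref{convex}. If
they do, we write the top class as a product of $n$ monomials of $x$ and
deduce $n=2$; see Lemma \ref{squarezero}. Here four separate cases of
\cite{Kru} become one, and the non-vanishing of $x^n$ replaces the computation
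with $x^3$. Finally, a single orbit sum shows that the deck group is cyclic
and preserves the two factors, so no fixed point formula is needed.

Several ideas are taken from earlier work. The study of invariant forms on the
Beauville--Bogomolov cover was used for $k=2$ by Huybrechts and
Nieper-Wi\ss kirchen \cite[App.\ A]{HNW}; see also Schwald \cite{Sch}. From
\cite{Kru} we take the splitting of an invariant class into invariant summands
(stated here as Lemma \ref{orbit}), the comparison of the orbit lengths $n$
and $\binom n2$ with Euler characteristics, the use of invariant powers of a
symplectic class, and the last step concerning cyclic $p$-groups. The results
of Sections \ref{enriques} and \ref{construction} are also known. We include
their short proofs, so that no result of \cite{Kru} is assumed.

Section \ref{prelim} lists the standard facts that we use, and Section
\ref{enriques} treats strict Enriques varieties. We prove
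(iii)$\Rightarrow$(ii) in Section \ref{construction}. Section \ref{structure}
contains the new argument and completes the proof of Theorem \ref{main}. In
Section \ref{remarks} we record what the argument gives for $n=2$.

\section{Notations and preliminaries}\label{prelim}

\subsection{Conventions}
\begin{enumerate}
\item Varieties are connected, smooth and projective over $\IC$. For $k>2$, a
compact K\"ahler manifold satisfying (C2) has $\Ho^2(\reg_X)=0$, so it is a
variety by Kodaira's embedding theorem.
\item \textit{Hyperk\"ahler} means irreducible holomorphic symplectic.
\item The group of $m$-th roots of unity is $\mu_m$, and the universal cover of
$X$ is $\widehat X$.
\end{enumerate}

\subsection{Free quotients}\label{quotients}
If a finite group $G$ acts freely on a variety $M$, then $M/G$ is a variety,
and
\begin{equation}\label{quot}
\Ho^*(\reg_{M/G})=\Ho^*(\reg_M)^G\,,\qquad
\chi(\reg_M)=|G|\cdot\chi(\reg_{M/G})\,.
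\end{equation}
Suppose that $\omega_M$ is trivial. Then $\omega_{M/G}^{\otimes j}$ is trivial
exactly when the $j$-th power of a volume form on $M$ is invariant. By Serre
duality, the order of $\omega_{M/G}$ is therefore the order of the character
by which $G$ acts on $\Ho^{\dim M}(\reg_M)$.

\subsection{The Beauville--Bogomolov decomposition}

\begin{theorem}[\cite{BeaJDG}, {\cite[Sect.\ 3]{BeaRem}}]\label{BB}
A variety with trivial canonical bundle has a finite \'etale cover
$T\times X_1\times\dots\times X_\ell$, where $T$ is a complex torus and each
$X_i$ is simply connected of one of the following two types:
\begin{enumerate}
\item hyperk\"ahler of dimension $2d$, in which case
$\Ho^*(\reg_{X_i})=\IC[y]/y^{d+1}$ with $\deg y=2$;
\item Calabi--Yau of dimension $e\ge 3$, in which case
$\Ho^*(\reg_{X_i})=\IC[y]/y^{2}$ with $\deg y=e$.
\end{enumerate}
Every automorphism of $X_1\times\dots\times X_\ell$ has the form
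$(p_i)_i\mapsto(g_i(p_{\sigma(i)}))_i$ for a permutation $\sigma$ and
isomorphisms $g_i\colon X_{\sigma(i)}\to X_i$.
\end{theorem}

\section{Enriques varieties}\label{enriques}

If $\omega_E$ has finite order $m$, it defines a connected cyclic \'etale
cover of $E$ of degree $m$, called the \textit{canonical cover}.

\begin{definition}[\cite{Kru}]
A variety $E$ is a \textit{strict Enriques variety of index $m\ge2$} if
$\Ho^*(\reg_E)=\IC$, the order of $\omega_E$ is $m$, and the canonical cover of
$E$ is hyperk\"ahler.
\end{definition}

\begin{lemma}[{compare \cite[Sect.\ 2]{OS}, \cite[Prop.\ 3.14]{Kru}}]
\label{Equot}
A variety is strict Enriques of index $n+1$ if and only if it has the form
$Y/G$, where $Y$ is a hyperk\"ahler variety of dimension $2n$ and $G$ is a
group of order $n+1$ acting freely. In this case, the character $\rho$ of $G$
on $\Ho^2(\reg_Y)$ is an isomorphism onto $\mu_{n+1}$.
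\end{lemma}

\begin{proof}
The canonical cover $Y$ of a strict Enriques variety of index $n+1$ has
$\chi(\reg_Y)=n+1$ by \eqref{quot}, so $\dim Y=2n$.

Conversely, let $E=Y/G$ be as in the statement. By \eqref{quot}, the algebra
$\Ho^*(\reg_E)$ lies in even degrees and has Euler characteristic $1$, so it
is $\IC$. Hence none of $y,\dots,y^n$ is invariant, and $\rho$ has order
greater than $n$. As $|G|=n+1$, it is an isomorphism onto $\mu_{n+1}$. The
character on the top class $y^n$ is $\rho^{-1}$, so $\omega_E$ has order
$n+1$. The canonical cover thus has the same degree as the universal cover
$Y$, and the two coincide.
\end{proof}

\begin{prop}[{\cite[Prop.\ 4.1]{BNWS}, \cite[Sect.\ 6]{OS}}]\label{small}
Strict Enriques varieties of index $2$ and $3$ exist.
\end{prop}

\begin{proof}
Enriques surfaces have index $2$. For index $3$, we recall the example of
\cite{BNWS}. Let $\zeta=e^{2\pi i/3}$ and $C=\IC/\IZ[\zeta]$. The subschemes
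of $C^2$ of length $3$ with sum zero form a hyperk\"ahler fourfold $Y$, the
generalised Kummer variety of \cite{BeaJDG}. The automorphism
$f(a,b)=(\zeta a+\frac13,\,b+\frac13)$ of $C^2$ has order $3$ and no fixed
points. It acts on $Y$, since its translation part is $3$-torsion. An
invariant subscheme of length $3$ is an orbit of $f$, and the first
coordinates of an orbit add up to $(2+\zeta)/3\neq0$ in $C$. So
$\langle f\rangle$ acts freely on $Y$, and Lemma \ref{Equot} applies.
\end{proof}

\section{Construction of varieties with $\IP^n[k]$-units}\label{construction}

Let $Y/G$ be a strict Enriques variety of index $n+1$. We identify $G$ with
$\mu_{n+1}$ by means of $\rho$. For $r\ge1$, the group
\[
K=\{(t_1,\dots,t_r)\in\mu_{n+1}^r\mid t_1\cdots t_r=1\}
\]
acts freely on $Y^r$.

\begin{prop}[{\cite[Sect.\ 4.3]{Kru}}]\label{exist}
The variety $Y^r/K$ has a $\IP^n[2r]$-unit.
\end{prop}

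\begin{proof}
The classes $y_1^{a_1}\cdots y_r^{a_r}$ with $0\le a_i\le n$ form a basis of
$\Ho^*(\reg_{Y^r})$, and $K$ acts on them by the characters
$t_1^{a_1}\cdots t_r^{a_r}$. Such a character is trivial on $K$ exactly when
the $a_i$ are congruent modulo $n+1$, that is, equal. So the invariant algebra
is $\IC[x]/x^{n+1}$ with $x=y_1\cdots y_r$. The top class $x^n$ is invariant,
which gives (C1) by Section \ref{quotients}.
\end{proof}

\section{Structure of varieties with $\IP^n[k]$-units}\label{structure}

\subsection{The monomials of the generator}
Let $X$ have a $\IP^n[k]$-unit, where $n\ge 2$ and $k$ is even. Since
$\chi(\reg_X)=n+1\neq0$, the cover in Theorem \ref{BB} has no factor with
$\chi(\reg)=0$. So $T$ is a point and all the $X_i$ have even dimension. Thus
$\widehat X=X_1\times\dots\times X_\ell$, and $X=\widehat X/G$ for a finite
group $G$ acting freely. The K\"unneth formula gives
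\[
A:=\Ho^*(\reg_{\widehat X})
=\IC[y_1,\dots,y_\ell]/(y_1^{d_1+1},\dots,y_\ell^{d_\ell+1})\,,
\]
where the \textit{variables} $y_i$ have even degree and $d_i\ge1$. If
$y_i^2\neq 0$, then $\deg y_i=2$ and $X_i$ is hyperk\"ahler of dimension
$2d_i$. By \eqref{quot}, we have $A^G=\IC[x]/x^{n+1}$ and
\begin{equation}\label{euler}
(n+1)\,|G|=(d_1+1)\cdots(d_\ell+1)\,.
\end{equation}
By (C1) and Serre duality, $\Ho^{\dim X}(\reg_X)\ne0$. So $x^n$ lies in the top
degree of $A$, which means
\begin{equation}\label{top}
x^n=c\cdot y_1^{d_1}\cdots y_\ell^{d_\ell}\quad\text{with } c\in\IC^*\,.
\end{equation}

The \textit{monomials} $y^\alpha=y_1^{\alpha_1}\cdots y_\ell^{\alpha_\ell}$
with $0\le\alpha_i\le d_i$ form a basis of $A$. By the monomials \textit{of}
an element of $A$, we mean those with non-zero coefficient. By Theorem
\ref{BB}, the group $G$ permutes the lines $\IC y_i$. Ignoring scalars, we
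obtain actions of $G$ on the set of variables and on the set of monomials. The
second action permutes the entries of the exponent $\alpha$.

\begin{lemma}\label{orbit}
For $1\le j\le n$, the monomials of $x^j$ form a single $G$-orbit.
\end{lemma}

\begin{proof}
As $x^j$ is invariant, its monomials form a union of orbits, and the part of
$x^j$ supported on each orbit is invariant. These parts are linearly
independent, while $A^G$ has dimension one in degree $jk$.
\end{proof}

\begin{lemma}\label{convex}
If some monomial of $x$ has non-zero square, it is the only monomial of $x$.
\end{lemma}

\begin{proof}
By Lemma \ref{orbit}, every monomial $y^\gamma$ of $x$ has non-zero square,
that is, $\gamma_i\le d_i/2$ for all $i$. Hence the product of any two
monomials of $x$ is non-zero.

Suppose that $x$ has at least two monomials, and let $\alpha>\beta$ be the two
largest exponents in the lexicographic order. In the expansion of $x^2$, the
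exponents $2\alpha$ and $\alpha+\beta$ arise only from the pairs
$\{\alpha,\alpha\}$ and $\{\alpha,\beta\}$, because every other pair has sum
smaller than $\alpha+\beta$. So $y^{2\alpha}$ and $y^{\alpha+\beta}$ are both
monomials of $x^2$. Permuting the entries of a vector preserves its Euclidean
norm. Therefore Lemma \ref{orbit} gives $\|\alpha\|=\|\beta\|$ and
$\|\alpha+\beta\|=\|2\alpha\|$. It follows that
\[
\|\alpha-\beta\|^2=2\|\alpha\|^2+2\|\beta\|^2-\|\alpha+\beta\|^2=0\,,
\]
a contradiction.
\end{proof}

\subsection{The case $k=4$}

\begin{lemma}\label{squarezero}
If $k=4$ and every monomial of $x$ has square zero, then $n=2$.
\end{lemma}

\begin{proof}
By \eqref{top}, there are monomials $m_1,\dots,m_n$ of $x$ with
\[
m_1\cdots m_n=y_1^{d_1}\cdots y_\ell^{d_\ell}\neq0\,.
\]
They are distinct, since their squares vanish. They have degree $4$ and lie in
one orbit, so either all of them are squarefree or all of them are squares of
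variables.

Suppose that no two of them have a variable in common. Then the $d_i$ are all
$1$ or all $2$, so $(n+1)|G|$ is a prime power by \eqref{euler}. An orbit of
variables is partitioned by $m_1,\dots,m_n$ into $n$ parts, and these have
equal size by Lemma \ref{orbit}. Hence $n$ divides $|G|$. Then $n(n+1)$ is a
prime power, which is impossible for $n\ge2$.

So we may assume that $m_1$ and $m_2$ have a variable $u$ in common. Being
distinct, they are then squarefree. From $m_1m_2\ne0$ we get $u^2\neq0$. Hence
$\deg u=2$ and $m_1=us$ for a variable $s\neq u$, and $m_1^2=0$ forces
$s^2=0$. Thus the orbits $\{u_1,\dots,u_r\}$ of $u$ and $\{s_1,\dots,s_t\}$ of
$s$ are disjoint, and Lemma \ref{orbit} gives
\[
x=u_1L_1+\dots+u_rL_r
\]
with linear forms $L_i$ in $s_1,\dots,s_t$. Let $d\ge2$ be maximal with
$u^d\neq0$. Comparing degrees in \eqref{top}, we see that there are no further
variables and that $t=n=rd$. Consequently,
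\[
0\neq x^n=\frac{n!}{(d!)^r}\,(u_1L_1)^d\cdots(u_rL_r)^d\,.
\]
If $r\ge2$, then $u_1^2L_1^2$ and $u_1u_2L_1L_2$ divide this product, so both
are non-zero. The terms $u_iu_jL_iL_j$ of $x^2$, for $i\le j$, cannot cancel
each other, as their exponents in $u_1,\dots,u_r$ differ. So $x^2$ has both a
monomial divisible by $u_1^2$ and a squarefree monomial, contrary to Lemma
\ref{orbit}.

Therefore $r=1$ and $d=n$, and \eqref{euler} gives $|G|=2^n$. Every $s_j$
occurs in $L_1$ by \eqref{top}, so the monomials of $x^2$ are the $\binom n2$
products $u^2s_is_j$ with $i<j$. They form one orbit. Hence $n(n-1)$ is a
power of $2$, and $n=2$.
\end{proof}

We can now deduce the structure theorem \cite[Prop.\ 5.3 and Thm.\ 5.8(i)]{Kru}.
It does not require $n+1$ to be a prime power.

\begin{theorem}\label{struct}
Let $X$ have a $\IP^n[4]$-unit with $n\ge3$. Then $X=(X_1\times X_2)/G$, where
$X_1$ and $X_2$ are hyperk\"ahler varieties of dimension $2n$, and $G$ is a
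cyclic group of order $n+1$ which acts on both factors and whose diagonal
action is free.
\end{theorem}

\begin{proof}
By Lemmas \ref{convex} and \ref{squarezero}, we may rescale $x$ so that it is
a monomial. By \eqref{top}, it involves every variable, and all variables have
degree $2$ because $x^2\ne0$. If $x=y_1^2$, then $d_1=2n$, and \eqref{euler}
says that $n+1$ divides $2n+1$, which is false. So $x=y_1y_2$. Now \eqref{top}
gives $d_1=d_2=n$, and \eqref{euler} gives $|G|=n+1$.

Let $H\subset G$ be the subgroup of elements that do not interchange the two
factors, and let $h$ be the order of the character by which $H$ acts on
$\IC y_1$. The class
\[
\sum_{gH\in G/H} g\cdot y_1^h
\]
is $G$-invariant, hence a polynomial in $y_1y_2$. It is also equal to $y_1^h$
plus a scalar multiple of $y_2^h$. This is possible only if $y_1^h=0$. Thus
\[
n+1\le h\le|H|\le|G|=n+1\,.
\]
So $H=G$ and the character is injective. In particular, $G$ is cyclic.
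\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{exist} gives (iii)$\Rightarrow$(ii), and (i) is a special case
of (ii). Now assume (i), and let $n+1=p^\nu$ with $p$ prime. For $n\le2$,
statement (iii) holds by Proposition \ref{small}. For $n\ge3$, take $X_1$,
$X_2$ and $G$ as in Theorem \ref{struct}, and let $g\in G$ have order $p$.
Since $g$ has no fixed point on $X_1\times X_2$, it has none on one of the
factors, say $X_1$. Every non-trivial subgroup of the cyclic $p$-group $G$
contains $g$, so $G$ acts freely on $X_1$. By Lemma \ref{Equot}, the quotient
$X_1/G$ is a strict Enriques variety of index $n+1$.
\end{proof}

\section{Further remarks}\label{remarks}

\begin{remark}
The argument also determines the universal covers of varieties with
$\IP^2[4]$-unit. If $x$ has a single monomial, the proof of Theorem
\ref{struct} applies unchanged. Otherwise, Lemma \ref{convex} and the proof of
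Lemma \ref{squarezero} show that $|G|=4$ and
$\widehat X\cong Y\times S\times S$, with $Y$ a hyperk\"ahler fourfold and $S$
a K3 surface. Examples of this second kind are constructed in
\cite[Sect.\ 6.2]{Kru}, so Theorem \ref{struct} does not extend to $n=2$.
\end{remark}

\begin{remark}
The assumption that $n+1$ is a prime power is used only to pass from a free
action on $X_1\times X_2$ to a free action on one factor. Our argument does not
decide Krug's question whether (i)$\Rightarrow$(iii) holds for all $n$.
\end{remark}

\end{document}
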